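# A short direct construction of zero-dimensional isomorphic dynamical models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Downarowicz, Jin, Lusky and Qiao proved that an aperiodic assignment on a Choquet simplex is realized in a zero-dimensional system if the extreme boundary is a countable union of compact zero-dimensional sets, over each of which the assignment embeds in some topological system. We give a short proof by a single block-replacement induction. Apart from textbook facts, it uses only Lazar's selection theorem. Unlike the original proof, it relies on no earlier realization theorem.

## 1. Introduction

We keep the conventions of [2]. A *topological system* is a homeomorphism of a compact metric space. A *simplex* $K$ is a metrizable Choquet simplex, so each $p\in K$ is the barycenter of a unique probability measure $\xi_p$ on the set $\operatorname{ex}K$ of extreme points.

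An *assignment* $\Phi$ attaches to each $p\in K$ an automorphism of a standard probability space, so that $\Phi(e)$ is ergodic for $e\in\operatorname{ex}K$ and $\Phi(p)\approx\int\Phi(e)\,d\xi_p(e)$. Here $\approx$ denotes measure-theoretic isomorphism. The assignment is *aperiodic* if each $\Phi(e)$ is.

We say that $\Phi$ is *realized* in a topological system $(Y,S)$ if there is an affine homeomorphism $\varphi$ from $K$ onto the simplex $\mathcal M(Y)$ of invariant probability measures, with $(Y,\varphi(p),S)\approx\Phi(p)$ for all $p$. It is *embedded* if the same holds with a closed face of $\mathcal M(Y)$ in place of $\mathcal M(Y)$.

**Theorem** ([2, Theorem 1.2]). *Let $\Phi$ be an aperiodic assignment on a simplex $K$ with $\operatorname{ex}K=\bigcup_{n\ge1}E_n$, where each $E_n$ is compact and zero-dimensional. Suppose that for each $n$ the restriction of $\Phi$ to the simplex spanned by $E_n$ can be embedded in a topological system. Then $\Phi$ can be realized in a zero-dimensional system.*

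### Previous work

The case of a one-point simplex is the Jewett–Krieger theorem [5, 8]. The case of countable $\operatorname{ex}K$ is due to Kornfeld and Ormes [7]. Downarowicz's face theorem [1, Theorem 4.1] says that an aperiodic assignment embedded in a zero-dimensional system is realized in another one.

The only proof of the Theorem that I know is the one in [2]. It first treats each $E_n$ using a one-parameter family of partitions, a continuous selector, a zero-dimensional extension and the face theorem. It then places $K$ in the Poulsen simplex by the universality theorem of [11], and uses Krieger's marker lemma to place copies of the pieces densely in that simplex. The pieces are assembled by an induction involving retractions (from Lazar's theorem), perturbations restoring injectivity, and choices of disjoint faces. A second use of the face theorem removes the unwanted invariant measures.

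### What is new

The statement is unchanged and the proof is new. It does without the face theorem, the Poulsen simplex and the marker lemma, and it quotes no lemma of [2]. Two ideas make this possible.

* **The letters of the code are the points of the space being coded.** We code $x$ by overwriting parts of its orbit $(T^ix)_{i\in\mathbb Z}$ with letters from a countable set. A single surviving letter determines $x$. So the limit code is an isomorphism for all the measures at once, and it keeps them distinct. There are no generators to construct, and the intermediate maps on $K$ need not be injective or have faces as images.
* **One operation both adds a new $E_n$ and removes unwanted measures.** We cut orbits into long blocks, keep the blocks that already have the right statistics, and overwrite the others. Over a new $E_n$ we overwrite every block. The first letter of a block is always spared.

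Replacing bad blocks by good ones is the classical method for Jewett–Krieger theorems; see [4, 5, 8] and also [1]. The Baire argument in Lemma 1 follows a method used for the small boundary property in [10] and [3, §5]; related conclusions appear in [2, §3] and [12]. Lemma 2 is a standard concatenation argument (compare [13]). The use of Lazar's theorem in Lemma 3 is adapted from [2, Lemma 4.3]. All three lemmas are proved below.

## 2. Three lemmas

The hypothesis gives, for each $n$, a weak\* continuous family $(\mu_e)_{e\in E_n}$ of invariant measures on a topological system, with $\mu_e$ representing $\Phi(e)$. This is all we use, and it passes to closed subsets of $E_n$.

The set $E_n\setminus\bigcup_{i<n}E_i$ is open in $E_n$, hence a countable disjoint union of clopen subsets of $E_n$. So, as in [2], we may assume that the $E_n$ are pairwise disjoint. Some may be empty.

### A zero-dimensional source

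We do not need the source space to be compact, so it is enough to delete a null set.

**Lemma 1.** *There are a zero-dimensional Polish space $X$, a homeomorphism $T$ of $X$, a continuous $T$-invariant map $\pi:X\to\operatorname{ex}K$ with each $\pi^{-1}(E_n)$ clopen, and invariant probability measures $\mu_e$ carried by $\pi^{-1}(e)$, such that $(X,\mu_e,T)\approx\Phi(e)$ and*
$$e\mapsto\mu_e(U)\ \text{ is lower semicontinuous on each }E_n,\text{ for every open }U\subset X.\tag{1}$$

*Proof.* Fix $n$, and let $(V_0,T_0)$ carry the given family over $E_n$. Put $V=E_n\times V_0$ and $T=\mathrm{id}\times T_0$. Let $\pi$ be the first coordinate, and replace $\mu_e$ by $\delta_e\times\mu_e$. The function
$$(e,h)\mapsto\mu_e\{h=0\}=\inf_{r\ge1}\int\max(0,1-r|h|)\,d\mu_e$$
is upper semicontinuous on $E_n\times C(V)$. Since $E_n$ is compact, for each $\delta>0$ the set
$$O_\delta=\{h\in C(V):\mu_e\{h=0\}<\delta\text{ for all }e\in E_n\}$$
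is open.

It is also dense. Given $h$ and $e$, all but countably many real $t$ satisfy $\mu_e\{h=t\}=0$, and then $\mu_{e'}\{h=t\}<\delta$ for $e'$ near $e$. Refining these neighborhoods to a finite clopen partition gives an arbitrarily small locally constant function $t:E_n\to\mathbb R$ with $h-t\circ\pi\in O_\delta$.

By Baire's theorem there is a dense sequence $(h_j)$ in $C(V)$ with $\mu_e\{h_j=0\}=0$ for all $e$ and $j$. Thus
$$X_n=V\setminus\bigcup_{i\in\mathbb Z,\ j\ge1}T^i\{h_j=0\}$$
is an invariant $G_\delta$ set of full measure for every $\mu_e$. The sets $\{h_j>0\}$ form a base of $V$, and their traces on $X_n$ are clopen. Let $X$ be the topological disjoint union of the $X_n$. Property (1) follows from weak\* continuity on $V$. ∎

Like every zero-dimensional Polish space, $X$ is homeomorphic to a $G_\delta$ subset of the Cantor set $\mathfrak C=\{0,1\}^{\mathbb N}$ [6, 7.8]. **From now on we regard $X$ as a subset of $\mathfrak C$.** Our model will be a subsystem of the shift $\sigma$ on $\Omega=\mathfrak C^{\mathbb Z}$.

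### Words

Enumerate the clopen subsets of $\Omega$ as $U_1,U_2,\dots$, and put $\|\nu\|=\sum_j2^{-j}|\nu(U_j)|$. This norm identifies the signed measures with a subspace of $\ell^1$, and it induces the weak\* topology on probability measures.

For a word $w=w_0\dots w_{n-1}\in\mathfrak C^n$, define $\hat w\in\Omega$ by keeping the first $n$ binary digits of $w_i$ at each position $0<i<n$ and setting all other digits to zero. The *statistics* of $w$ is the measure
$$m(w)=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^i\hat w}.$$
The map $m$ is locally constant and ignores the first letter. Moreover, there are numbers $\eta_n\downarrow0$ such that
$$\Big\|\,m\big(y[0,n)\big)-\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^iy}\Big\|\le\eta_n\qquad(y\in\Omega).\tag{2}$$
Indeed, on a clopen set determined by the first $r$ digits at positions $-r,\dots,r$, the two measures differ by at most $(2r+1)/n$.

For a set $W$ of nonempty words, let $W^+$ be the set of finite concatenations of its members. Call $W$ a *dictionary* if:

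* it is a closed subset of $\mathfrak C\sqcup\mathfrak C^2\sqcup\dots\sqcup\mathfrak C^H$ for some $H$;
* it is stable under arbitrary changes of the first letter of a word;
* $W^+$ contains words of all sufficiently large lengths.

The bi-infinite concatenations of words from a dictionary $W$, in all positions, form a nonempty compact invariant set $Y(W)\subset\Omega$. Write $\mathcal M(W)=\mathcal M(Y(W))$.

**Lemma 2.** *Let $W$ be a dictionary.*

*(a) If all its words have length at least $\ell$, then every $\nu\in\mathcal M(W)$ is within $\eta_\ell$ of the closed convex hull of $m(W)$.*

*(b) Given $\varepsilon>0$, for all large $n$ and all $\nu\in\mathcal M(W)$ there is $w\in W^+$ of length $n$ with $\|m(w)-\nu\|<\varepsilon$.*

*Proof.* An ergodic $\nu\in\mathcal M(W)$ has a generic point $y$ with $y[0,\infty)=w_1w_2\cdots$, where $w_i\in W$. Splitting the orbit averages at the ends of these words and applying (2) proves (a) for ergodic $\nu$. The general case follows because convex combinations of ergodic measures are dense.

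By this density and compactness, it suffices to prove (b) for one fixed measure $\nu=\sum_{i=1}^rt_i\nu_i$, with $\nu_i$ ergodic and $t_i>0$. Suppose $W^+$ contains words of all lengths $\ge n_0$. From a generic point for $\nu_i$ as above, take the longest initial segment $u_i\in W^+$ of length at most $t_i(n-n_0)$. The remainder $n-\sum|u_i|$ is at least $n_0$ and is bounded as $n\to\infty$. Choose $u\in W^+$ of that length. Then $w=u_1\cdots u_ru$ has length $n$, and (2) gives
$$m(w)=\sum_i\frac{|u_i|}{n}\,m(u_i)+o(1)\longrightarrow\nu.\qquad∎$$

### Affine extension

We use the following theorem of Lazar [9, Theorem 3.1].

> Let $\Gamma$ assign to each point of a simplex a nonempty closed convex subset of a Banach space. Suppose that $t\Gamma(p)+(1-t)\Gamma(q)\subset\Gamma(tp+(1-t)q)$ for $0<t<1$. Suppose also that $\Gamma$ is lower semicontinuous: $\{p:\Gamma(p)\cap U\ne\emptyset\}$ is open whenever $U$ is open. Then $\Gamma$ has a continuous affine selection.

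**Lemma 3.** *Let $F\subset\operatorname{ex}K$ be compact, and let $M\subset\ell^1$ be compact and convex. Let $\varphi:K\to\ell^1$ be continuous and affine, with $\operatorname{dist}(\varphi(p),M)<\delta$ for all $p$. Then every continuous $\psi:F\to M$ with $\|\psi-\varphi\|<\delta$ on $F$ extends to a continuous affine map $\varphi':K\to M$ with $\|\varphi'-\varphi\|\le\delta$ on $K$.*

*Proof.* By uniqueness of representing measures, $L=\{p:\xi_p(F)=1\}$ is a closed face, affinely homeomorphic to the space of probability measures on $F$. So $\psi(p)=\int\psi\,d\xi_p$ extends $\psi$ continuously and affinely to $L$, still with $\|\psi-\varphi\|<\delta$. Put
$$\Gamma(p)=\begin{cases}\{\psi(p)\},&p\in L,\\ \{z\in M:\|z-\varphi(p)\|\le\delta\},&p\notin L.\end{cases}$$
Lazar's convexity condition holds because $L$ is a face and the norm is convex.

For lower semicontinuity, note that the points $z\in\Gamma(p)$ with $\|z-\varphi(p)\|<\delta$ are dense in $\Gamma(p)$, by convexity. Let $z$ be such a point and let $p_i\to p$. Then $z\in\Gamma(p_i)$ for all large $i$ with $p_i\notin L$. If infinitely many $p_i$ lie in $L$, then $p\in L$ and $\psi(p_i)\to\psi(p)=z$ along them. So Lazar's theorem applies and gives $\varphi'$. ∎

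## 3. The inductive step

For a clopen set $B\subset X$, let $R(B)$ be the set of points whose orbits visit $B$ infinitely often in both time directions. A *$B$-interval* of $x\in R(B)$ is an interval $[a,b)\subset\mathbb Z$ where $a<b$ are consecutive visit times. Let $I_B(x)$ be the $B$-interval containing $0$. By ergodicity, $\mu_e(B)>0$ implies $\mu_e(R(B))=1$.

Put $F_k=E_1\cup\dots\cup E_k$ and $F_0=\emptyset$. Let $F$ be a clopen subset of some $F_k$, and let $W$ be a dictionary. A *$W$-code over $F$* consists of a clopen set $B\subset\pi^{-1}(F)$, with $\mu_e(B)>0$ for all $e\in F$, and a continuous map $f:R(B)\to\Omega$ with $fT=\sigma f$, such that:

* **(C1)** on each $B$-interval $[a,b)$ of $x$, the word $f(x)[a,b)$ lies in $W^+$ and begins with the letter $T^ax$;
* **(C2)** there is a countable set $D\subset\mathfrak C$ with $f(x)_i\in\{T^ix\}\cup D$ for all $x$ and $i$.

For such a code, $e\mapsto f_*\mu_e$ is a continuous map $F\to\mathcal M(W)$. To see this, apply (1) to the preimages of a clopen set and of its complement. Both are relatively open in the full-measure set $R(B)$.

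A *stage-$k$ model* $(W,B,f,\varphi)$ consists of a dictionary $W$, a $W$-code $(B,f)$ over $F_k$, and a continuous affine map $\varphi:K\to\mathcal M(W)$ with $\varphi(e)=f_*\mu_e$ for $e\in F_k$.

**Proposition.** *Given a stage-$(k-1)$ model $(W,B,f,\varphi)$ and $\varepsilon>0$, there is a stage-$k$ model $(W',B',f',\varphi')$ such that:*

*(i) $W'\subset W^+$, and every measure in $\mathcal M(W')$ is within $2\varepsilon$ of $\varphi(K)$;*

*(ii) $\|\varphi'-\varphi\|\le3\varepsilon$ on $K$;*

*(iii) for each $e\in F_{k-1}$, with $\mu_e$-probability greater than $1-\varepsilon$, we have $I_{B'}(x)\supset I_B(x)$ and $f'(x)=f(x)$ on $I_{B'}(x)$.*

*Proof.* Choose $\ell$ so that $\eta_\ell<\varepsilon$ and Lemma 2(b) holds for all $n\ge\ell$. For $\nu\in\mathcal M(W)$ and $H\ge2\ell$, put
$$W_{\nu,H}=\{w\in W^+:\ \ell\le|w|\le H,\ \|m(w)-\nu\|<\varepsilon\}.$$
This set contains words of every length in $[\ell,2\ell]$, so $W_{\nu,H}^+$ contains words of every length $\ge\ell$. Since $m$ is locally constant and ignores first letters, $W_{\nu,H}$ is a dictionary. So is any nonempty union of these sets with $H$ fixed. By Lemma 2(a),
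$$\|\lambda-\nu\|<2\varepsilon\qquad\text{for all }\lambda\in\mathcal M(W_{\nu,H}).\tag{3}$$

**Cutting.** Fix $e\in F_k$ and put $\nu=\varphi(e)$. Choose a nonperiodic point in the support of $\mu_e$, lying in $B$ if $e\in F_{k-1}$. For each $N$ it has a clopen neighborhood $A_N$ whose return times are all at least $N$, and $\mu_e(A_N)>0$. We now choose a set $A$ among the $A_N$, a bound $H$, and the intervals to keep.

If $e\in E_k$, take $A=A_\ell$ and $H=2\ell$, and call no $A$-interval good.

If $e\in F_{k-1}$, take all $A_N\subset B$. Then $f(x)$ reads a word of $W^+$ on each $A_N$-interval. Call the interval *good* if this word lies in $W_{\nu,H}$. Since $f_*\mu_e=\nu$, the ergodic theorem for $T$ and $T^{-1}$, together with (2), gives for $\mu_e$-almost every $x$
$$m\big(f(x)[a,b)\big)\to\nu\qquad\text{as }b-a\to\infty\text{ with }a\le0<b.$$
Hence we can choose first $A=A_N$ with $N\ge\ell$ large, and then $H\ge2\ell$ large, so that
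$$G=\{x\in R(A):I_A(x)\text{ is good}\}\quad\text{satisfies}\quad\mu_e(G)>1-\varepsilon.$$
Goodness depends only on the length and the statistics of the word, and both are locally constant in $x$. So $G$ is clopen in $R(A)$.

**Overwriting.** For each $n\ge\ell$ fix a word $v_n\in W_{\nu,H}^+$ of length $n$. For $x\in R(A)$, define $g(x)$ on each $A$-interval $[a,b)$ by
$$g(x)[a,b)=\begin{cases}f(x)[a,b),&\text{if }[a,b)\text{ is good},\\ v_{b-a}\text{ with its first letter replaced by }T^ax,&\text{otherwise}.\end{cases}$$
The map $g$ is equivariant. It is continuous, because the interval containing a given time and its goodness are locally constant in $x$. It satisfies (C1) for $A$ and $W_{\nu,H}$. It satisfies (C2) once the letters of the $v_n$ are added to $D$.

By (1) and continuity of $\varphi$, all $e'$ in some neighborhood of $e$ within its set $E_n$ satisfy
$$\mu_{e'}(A)>0,\qquad\|\varphi(e')-\nu\|<\varepsilon,\qquad\text{and, if }e\in F_{k-1},\quad\mu_{e'}(G)>1-\varepsilon.\tag{4}$$
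For these $e'$ we have $g_*\mu_{e'}\in\mathcal M(W_{\nu,H})$, so (3) gives
$$\|g_*\mu_{e'}-\varphi(e')\|<3\varepsilon.\tag{5}$$

**Patching.** Since $F_k$ is compact and zero-dimensional, it has a finite clopen partition with each cell $P$ inside one of these neighborhoods. On each invariant clopen set $\pi^{-1}(P)$, use the restriction of the corresponding pair $(A,g)$. This defines a $W'$-code $(B',f')$ over $F_k$, where
$$W'=\bigcup_{\nu\in\varphi(K)}W_{\nu,H}$$
and $H$ is the largest of the finitely many bounds used (or $2\ell$ if $F_k$ is empty).

Property (iii) follows from (4) and $A\subset B$. Property (i) follows from Lemma 2(a), since $\varphi(K)$ is convex.

Finally, by (3), every $\nu\in\varphi(K)$ is within $2\varepsilon$ of the nonempty set $\mathcal M(W_{\nu,H})\subset\mathcal M(W')$. Together with (5), this allows us to apply Lemma 3 with $F=F_k$, $M=\mathcal M(W')$, $\psi(e)=f'_*\mu_e$ and $\delta=3\varepsilon$. We obtain $\varphi'$ satisfying (ii). ∎

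## 4. Proof of the Theorem

For stage $0$ take $W_0=\mathfrak C$, the empty code, and any constant map $\varphi_0:K\to\mathcal M(\Omega)$. Apply the Proposition with $\varepsilon=2^{-k}$ to obtain stage-$k$ models $(W_k,B_k,f_k,\varphi_k)$ for $k\ge1$. By (i), the sets $Y(W_k)$ decrease to a compact zero-dimensional system $Y$. By (ii), the maps $\varphi_k$ converge uniformly to a continuous affine map $\varphi$.

**The image of $\varphi$ is $\mathcal M(Y)$.** We have $\varphi_j(K)\subset\mathcal M(W_k)$ for $j\ge k$. Hence
$$\varphi(K)\subset\bigcap_k\mathcal M(W_k)=\mathcal M(Y).$$
Conversely, by (i), a measure in $\mathcal M(Y)$ is within $2^{1-k}$ of $\varphi_{k-1}(K)$ for every $k$. It therefore belongs to the compact set $\varphi(K)$.

**The codes converge to an injection.** Let $D$ be the union of the countable sets from (C2) over all stages. Let $X_\infty$ be the set of $x\in X$ such that:

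* $f_k(x)$ is defined for all large $k$;
* each coordinate of $f_k(x)$ is eventually constant;
* the limit $f(x)$ has at least one letter outside $D$.

This is an invariant Borel set, and $f:X_\infty\to Y$ is Borel and equivariant. It is injective, because (C2) gives the decoding rule
$$x=T^{-i}\big(f(x)_i\big)\qquad\text{for any }i\text{ with }f(x)_i\notin D.$$

We check that $\mu_e(X_\infty)=1$ for every $e\in\operatorname{ex}K$. By (iii) and the Borel–Cantelli lemma, for $\mu_e$-almost every $x$ there is $k$ such that
$$f_j(x)=f_k(x)\ \text{ on }\ I_{B_k}(x)=[a,b)\qquad\text{for all }j\ge k.$$
Thus coordinate $0$ stabilizes almost surely, and by invariance so does every coordinate. Moreover, $f(x)_a=T^ax$ by (C1). Since $\mu_e$ is aperiodic, it has no atoms, so almost every orbit avoids the countable set $D$. Hence $f(x)_a\notin D$ almost surely, as required.

**Conclusion.** By dominated convergence, $f_*\mu_e=\lim_k(f_k)_*\mu_e=\varphi(e)$ for every $e\in\operatorname{ex}K$. For $p\in K$ put $\mu_p=\int\mu_e\,d\xi_p(e)$; the integrand is Borel by (1). Since $\varphi$ is continuous and affine,
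$$f_*\mu_p=\int\varphi(e)\,d\xi_p(e)=\varphi(p).$$
A Borel injection between standard Borel spaces is a Borel isomorphism onto a Borel set [6, 15.2]. As the $\mu_e$ live on disjoint fibers of $\pi$, we get
$$(Y,\varphi(p),\sigma)\approx(X,\mu_p,T)\approx\int\Phi(e)\,d\xi_p(e)\approx\Phi(p).$$
For the same reason, $\varphi(p)$ determines $\mu_p$, hence $\xi_p=\pi_*\mu_p$, hence $p$. So $\varphi$ is a continuous affine bijection from the compact set $K$ onto $\mathcal M(Y)$, and therefore a homeomorphism. It realizes $\Phi$ in the zero-dimensional system $(Y,\sigma)$. ∎
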